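\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Sp}{\mathbb S}
\newcommand{\RR}{\mathcal R}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\CC}{\mathcal C}
\newcommand{\e}{\mathsf e}
\newcommand{\kk}{\mathsf k}
\title[Weights and stability for harmonic maps]{Weights, stability and energy growth of harmonic maps from punctured surfaces to CAT(0) spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

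\begin{document}

\begin{abstract}
We construct equivariant harmonic maps from punctured Riemann surfaces to CAT(0) spaces with no hypothesis on the monodromy at the punctures, and find the exact order of the error term in their energy growth. We classify the harmonic maps with at most logarithmic energy by weights at infinity, and show that existence is governed by a stability condition. For Euclidean buildings, existence is equivalent to semistability.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns equivariant harmonic maps from a punctured Riemann surface to a CAT(0) space whose energy grows at most logarithmically. Daskalopoulos and Mese \cite{DM} constructed such maps under a decay hypothesis on the monodromy at the punctures. We remove that hypothesis, and then extend Simpson's theorem on filtered local systems \cite{Si} to CAT(0) targets.

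The following notation is fixed once and for all:
\begin{itemize}
\item $X$ is a complete CAT(0) space with a base point $P_0$
\item $\RR=\bar\RR\setminus\{p^1,\dots,p^n\}$, where $\bar\RR$ is a compact Riemann surface and $n\geq1$
\item $\Pi:\tilde\RR\to\RR$ is the universal cover, and $g_1,\dots,g_N$ generate $\pi_1(\RR)$
\item $\rho$ is an isometric action of $\pi_1(\RR)$ on $X$, and $\delta(P)=\max_i d(\rho(g_i)P,P)$.
\end{itemize}
At the puncture $p^j$:
\begin{itemize}
\item $\D^j=\{|z|<1\}$ is a coordinate disk (the closures are disjoint), and $z=e^{-t-i\theta}$
\item we fix a lift to $\tilde\RR$ of the map $(t,\theta)\mapsto z$ on $[0,\infty)\times\R$, and $\lambda^j\in\pi_1(\RR)$ is the deck transformation inducing $\theta\mapsto\theta+2\pi$
\item $I^j=\rho(\lambda^j)$ and $\Delta_j=\inf_P d(P,I^jP)$.
\end{itemize}
Removing the sets $\{|z|<r\}\subset\D^j$ from $\RR$ leaves a compact surface $\RR_r$, and $E^u[\RR_r]$ denotes the energy of $u$ on it. We say that $X$ has \emph{finite type} if it is locally compact or has finite telescopic dimension \cite{CL}. The second class contains all finite-dimensional and all Gromov hyperbolic CAT(0) spaces. Euclidean buildings are understood as in \cite{KL}: they are complete, but need not be discrete or locally compact.

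The existence theorem of \cite{DM} has two hypotheses:
\begin{itemize}
\item[(A)] $\rho$ fixes no point of $\partial X$.
\item[(B)] Each $I^j$ is semisimple, or its displacement tends to $\Delta_j$ exponentially fast along some geodesic ray.
\end{itemize}
Its conclusion is (\ref{main}) below with a bounded error. Our first theorem drops (B).

\begin{theorem}[Existence]\label{existence}
Suppose that one of the following holds:
\begin{itemize}
\item[(A1)] $X$ has finite type and $\rho$ satisfies (A),
\item[(A2)] $\rho$ is proper, i.e.~the sublevel sets of $\delta$ are bounded, or
\item[(A3)] $X$ is a Euclidean building (and $\rho$ is arbitrary).
\end{itemize}
Then there is a $\rho$-equivariant harmonic map $u:\tilde\RR\to X$ with
\begin{equation}\label{main}
E^u[\RR_r]=\sum_{j=1}^n\frac{\Delta_j^2}{2\pi}\log\frac1r+o\Big(\log\frac1r\Big).
\end{equation}
For any such map, the error term is bounded if and only if, for every $j$,
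\begin{equation}\label{criterion}
\int_0^\infty\sqrt{\varphi_j(s)}\,ds<\infty,\quad\text{where }\ \varphi_j(s)=\inf_{d(P,P_0)\le s}d^2(P,I^jP)-\Delta_j^2 .
\end{equation}
In case (A3) the error term is always bounded.
\end{theorem}

Condition (B) makes $\varphi_j$ decay exponentially, so it is much stronger than (\ref{criterion}). Condition (\ref{criterion}) can fail (Example~\ref{ex:slow}). Finite type cannot be omitted from (A1), even when (B) holds (Example~\ref{ex:hilbert}); the argument of \cite[\S4]{DM} uses properness at the corresponding step.

For smooth targets, harmonic maps of infinite energy were constructed in \cite{Lo,Wo,JZ,KoM,Sa}; in particular Sagman \cite{Sa} treats reductive actions on Hadamard manifolds. For Zariski dense representations over local fields, (A3) is contained in \cite{BDDM,DeM}, where the domain may have any dimension. For compact domains, existence under (A1) or (A2) goes back to Korevaar and Schoen, see \cite{KS2,Du}.

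\smallskip
Theorem~\ref{existence} is the weight zero case of a classification. Let $\CC X$ be the set of asymptote classes of constant speed geodesic rays in $X$, the constant rays forming the class $0$. Write $|\xi|$ for the speed, so that $\partial X=\{|\xi|=1\}$. Put $\langle\xi,\eta\rangle=|\xi||\eta|\cos\angle(\xi,\eta)$, where $\angle$ is the angular metric \cite[II.9]{BH}.

\begin{definition}
A \emph{weight} at $p^j$ is an element $\xi_j\in\CC X$ fixed by $I^j$. Let $c_j$ be the ray from $P_0$ in the class $\xi_j$. An equivariant map $u$ \emph{has weight $\xi_j$} at $p^j$ if
\[
\max_{0\le\theta\le2\pi}d(u(t,\theta),c_j(t))=o(t)\quad\text{as }t\to\infty .
\]
The set of $\rho$-equivariant harmonic maps with weights $\xi=(\xi_1,\dots,\xi_n)$ is $\HH(\rho,\xi)$.
\end{definition}

\begin{theorem}[Energy growth]\label{growth}
A $\rho$-equivariant harmonic map $u$ satisfies $E^u[\RR_r]=O(\log\frac1r)$ if and only if it has a weight $\xi_j$ at each puncture. In that case let
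\[
\omega_j(t)=\inf_{P\in X}\Big\{\frac{d^2(P,c_j(t))}{t^2}+d^2(P,I^jP)-\Delta_j^2\Big\},\qquad\Omega_j(T)=\int_1^T\omega_j(t)\,dt .
\]
Then $\Omega_j(T)=o(T)$, and there is $C>0$ such that for $T=\log\frac1r\geq1$,
\[
\frac1C\sum_j\Omega_j(T)-C\ \le\ E^u[\RR_r]-T\sum_j\Big(\frac{\Delta_j^2}{2\pi}+2\pi|\xi_j|^2\Big)\ \le\ C\sum_j\Omega_j(T)+C .
\]
\end{theorem}

It remains to decide which weights occur. Let $b_j$ be $|\xi_j|$ times the Busemann function of $c_j$, and set $\mu(\eta)=\sum_j\langle\xi_j,\eta\rangle$.

\begin{definition}
The pair $(\rho,\xi)$ is
\begin{itemize}
\item \emph{semistable} (resp.~\emph{stable}) if $\mu(\eta)\le0$ (resp.~$\mu(\eta)<0$) for every $\eta\in\partial X$ fixed by $\rho$;
\item \emph{properly stable} if $\sum_jb_j+\Lambda\delta$ has bounded sublevel sets for some $\Lambda>0$;
\item \emph{polystable} if $\rho$ preserves a closed convex subset $X'\times\R^k$, $k\geq0$, acting by the product of an action $\rho'$ on $X'$ and translations of $\R^k$, such that $\xi_j=(\zeta_j,a_j)\in\CC X'\times\R^k$, $\sum_ja_j=0$ and $(\rho',\zeta)$ is stable.
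\end{itemize}
\end{definition}

Thus $(\rho,0)$ is always semistable, and is stable exactly when (A) holds. A convex function with bounded sublevel sets grows at least linearly. Hence a proper action is properly stable for all weights.

\begin{theorem}[Stability]\label{stability}\leavevmode
\begin{itemize}
\item[(i)] If $\HH(\rho,\xi)\neq\emptyset$, then $(\rho,\xi)$ is semistable.
\item[(ii)] If $(\rho,\xi)$ is properly stable, or is stable and $X$ has finite type, then $\HH(\rho,\xi)\neq\emptyset$.
\item[(iii)] If $X$ is a Euclidean building, then $\HH(\rho,\xi)\neq\emptyset$ if and only if $(\rho,\xi)$ is semistable.
\item[(iv)] If $X$ is a real-analytic Hadamard manifold, then $\HH(\rho,\xi)\neq\emptyset$ if and only if $(\rho,\xi)$ is polystable.
\end{itemize}
\end{theorem}

For symmetric spaces, (iv) is a geometric form of the theorems of Simpson \cite{Si} and of Biquard, Garc\'ia-Prada and Mundet i Riera \cite{BGM}. For CAT($-1$) manifolds, Sagman \cite{Sa} constructs a family of maps with one parameter for each puncture with hyperbolic monodromy; this parameter plays the role of our weight. For trivial $\rho$, stability is that of the weighted configurations of Kapovich, Leeb and Millson \cite{KLM}. Outside (iii) and (iv), we give no necessary and sufficient condition in the strictly semistable case.

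\begin{theorem}[Uniqueness]\label{uniqueness}\leavevmode
\begin{itemize}
\item[(i)] If $u_0,u_1\in\HH(\rho,\xi)$, then $d(u_0,u_1)$ is constant. The geodesic interpolations $u_s$, $0\le s\le1$, lie in $\HH(\rho,\xi)$ and have the same pull-back tensor.
\item[(ii)] If $X$ is locally compact, then $\HH(\rho,\xi)$ is non-empty and compact for the uniform distance if and only if $(\rho,\xi)$ is stable.
\item[(iii)] If $(\rho,\xi)$ is stable and $X$ is a Hadamard manifold which is real-analytic or has negative sectional curvature, then $\HH(\rho,\xi)$ is a single point.
\end{itemize}
\end{theorem}

For $\xi=0$ and under (B), part (i) and the case of irreducible symmetric spaces in (iii) are essentially in \cite[\S5]{DM}; see also \cite[Theorem B]{DeM}. Part (iii) does not extend to singular targets. Example~\ref{ex:tree} gives an interval of harmonic maps for a cocompact action on the trivalent tree. It shows that cases (i) and (iii) of \cite[Theorem 1.2]{DM}, as stated in the version of October 2022, need a further hypothesis.

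\medskip
{\it Summary of the paper}. Suppose first that the weight is zero. View a map on $[0,\infty)\times\Sp^1$ as a path of loops, and subtract $\Delta^2/2\pi$ from the energy of each loop. The method of \cite{DM} uses a prototype map, in the sense of \cite{Lo}, for which the resulting modified energy is finite. Without (\ref{criterion}) there is no such map. We study instead the least modified energy $V_T(\alpha)$ of a path of duration $T$ starting at the loop $\alpha$. Although $V_T$ may diverge with $T$, Lemma~\ref{key} shows that its rate of decrease away from $\alpha$ is small, uniformly in $T$, when $\alpha$ is almost geodesic. A non-zero weight is handled by working in a frame that moves towards it.

This estimate solves the problem on a punctured disk (\S\ref{sec:disk}). It also shows that, up to an arbitrarily small linear error, a puncture contributes its Busemann function to the global energy. A minimizing sequence can therefore escape only towards a destabilizing point at infinity (\S\ref{sec:existence}). In a building, such a point lets us lower the dimension of the target. Uniqueness is treated in \S\ref{sec:uniqueness}, and \S\ref{sec:examples} contains the examples.

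\section{Preliminaries}

\subsection{Maps into CAT(0) spaces}
We regard equivariant maps as sections of the flat $X$-bundle over $\RR$ and use one letter for both. Energy densities, and distances between two sections, are functions on $\RR$. A continuous section is \emph{harmonic} if it locally minimizes energy. The point at fraction $s$ of the geodesic from $P$ to $P'$ is written $(1-s)P+sP'$. We use the following standard facts.

\begin{itemize}
\item[(F1)] \cite[\S\S1.6, 1.9, 1.12, 2.3]{KS1} A finite energy map $f$ has a pull-back tensor $\pi_f$ with trace $|\nabla f|^2$. It is absolutely continuous on almost every coordinate line, and $|\nabla f|^2=|f_t|^2+|f_\theta|^2$ in terms of metric derivatives. It has $L^2$ traces on Lipschitz curves, and maps with equal traces can be glued. Under $L^2$ convergence with bounded energy, the traces converge and the energy is lower semicontinuous. If $f$ is locally Lipschitz, then $d^2(f(x+V),f(x))=\pi_f(V,V)+o(|V|^2)$ at almost every $x$ \cite{Ki}.
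\item[(F2)] \cite[(2.2vi)]{KS1} Energy is convex under geodesic interpolation, and
\[
E^{\frac12f_0+\frac12f_1}\le\tfrac12E^{f_0}+\tfrac12E^{f_1}-\tfrac14\int|\nabla d(f_0,f_1)|^2 .
\]
\item[(F3)] \cite[\S\S2.2, 2.4, 2.7]{KS1} The Dirichlet problem for sections over a compact surface with non-empty boundary has a unique minimizing solution. A local minimizer is locally Lipschitz in the interior, with constant controlled by the energy nearby.
\item[(F4)] \cite{KS1,LS} If $u,u'$ are harmonic and $h$ is a Lipschitz convex function on $X$, then $h\circ u$ and $d(u,u')$ are subharmonic, and $\triangle d^2(u,P)\geq2|\nabla u|^2$ weakly. Consequently harmonic sections minimize energy on compact subdomains, and a sequence of harmonic sections which is Cauchy in $L^1_{\rm loc}$ converges locally uniformly to a harmonic section.
\item[(F5)] Let $C_1\supset C_2\supset\cdots$ be non-empty closed convex subsets of a complete CAT(0) space, for instance $X$ or $L^2(U,X)$. If $C_1$ is bounded, then $\bigcap C_k\neq\emptyset$. If the space has finite type and $\bigcap C_k=\emptyset$, then $C_1$ contains a non-constant geodesic ray. This is the Arzel\`a--Ascoli theorem in the locally compact case, and \cite[Theorem 1.1]{CL} in the other.
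\item[(F6)] If $\pi_1(\RR)$ acts on $\R$ by translations and $\sum a_j=0$, there is an equivariant harmonic function with weights $a_j$. It is the real part of an abelian integral of the third kind.
\end{itemize}

\begin{lemma}\label{sub}
Let $f$ be continuous and subharmonic on $(0,\infty)\times\Sp^1$. Then $\int f(t,\theta)\,d\theta$ is convex in $t$. If $\max_\theta f(t,\theta)=o(t)$, then $\sup_{t\geq a}f=\max_{t=a}f$ for every $a>0$. A continuous subharmonic function on $\RR$ which is $o(t)$ at every puncture is constant.
\end{lemma}

\begin{proof}
The first claim follows by integrating in $\theta$. For the second, apply the maximum principle to $f-\epsilon t$ and let $\epsilon\to0$. In the last case the function attains its maximum.
\end{proof}

\subsection{The flow towards a point at infinity}
Fix $\xi\in\CC X$. Let $t\mapsto\phi_tP=\phi^\xi_tP$ be the ray from $P$ in the class $\xi$, and let $c(t)=\phi_tP_0$. The maps $\phi_t$ are $1$-Lipschitz, form a semigroup, and commute with every isometry fixing $\xi$. The function
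\[
b(P)=b_\xi(P)=\lim_{t\to\infty}\frac{d^2(P,c(t))-t^2|\xi|^2}{2t}
\]
is $|\xi|$ times the Busemann function of $c$. It is convex and $|\xi|$-Lipschitz, it satisfies $b\circ\phi_t=b-t|\xi|^2$, and an isometry fixing $\xi$ changes it by a constant. By \cite[II.9.8]{BH} (see also \cite[\S3]{KLM}),
\begin{equation}\label{slope}
\lim_{t\to\infty}b_\eta(\phi^\xi_tP)/t=-\langle\xi,\eta\rangle .
\end{equation}
The function $h\mapsto d^2(\phi_hP,P')-h^2|\xi|^2$ is convex with asymptotic slope $2(b(P')-b(P))$. Hence
\begin{equation}\label{evi}
d^2(\phi_hP,P')\le d^2(P,P')+2h\,(b(P')-b(P))+h^2|\xi|^2 .
\end{equation}
For an absolutely continuous curve $x(t)$, we measure the squared speed relative to the flow by
\[
k_x=|\dot x|^2+2(b\circ x)'+|\xi|^2\ \geq\ (|\dot x|-|\xi|)^2\geq0 .
\]

\begin{lemma}\label{frame}
{\rm(a)} $d(x(t),\phi_tx(0))\le\int_0^t\sqrt{k_x}$. \ {\rm(b)} $k_{\phi_L\circ x}\le k_x$ for $L\geq0$. \ {\rm(c)} If $x(t)=\phi_ty(t)$, then $k_x\le|\dot y|^2$.
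\end{lemma}

\begin{proof}
By (\ref{evi}), $d(\phi_hx(t),x(t+h))\le h\sqrt{k_x(t)}+o(h)$ for almost every $t$. Since $\phi_h$ is $1$-Lipschitz, the derivative of $d(x(t),\phi_tx(0))$ is at most $\sqrt{k_x}$. This gives (a), and (b) is immediate. In (c) we have $d(x(t+h),x(t))\le d(\phi_hy(t+h),y(t))$, so (\ref{evi}) gives $|\dot x|^2\le|\dot y|^2-2(b\circ y)'+|\xi|^2$. Now use $(b\circ x)'=(b\circ y)'-|\xi|^2$.
\end{proof}

\section{Harmonic maps from a punctured disk with a given weight}\label{sec:disk}

In this section $I$ is any isometry of $X$, $\Delta$ is its translation length, and $\xi\in\CC X$ is fixed by $I$. We identify the punctured disk with $Z=[0,\infty)\times\Sp^1$ and put $Z_{a,a'}=[a,a']\times\Sp^1$. A \emph{loop} is a map $\gamma:\R\to X$ with $\gamma(\theta+2\pi)=I\gamma(\theta)$. A section $w$ over $Z$ is a path of loops $w(t)=w(t,\cdot)$. Set
\[
\e(\gamma)=\int_0^{2\pi}|\gamma'|^2-\frac{\Delta^2}{2\pi},\qquad B(\gamma)=\int_0^{2\pi}b\circ\gamma,\qquad D^2(\alpha,\beta)=\int_0^{2\pi}d^2(\alpha,\beta),
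\]
with $\e=\infty$ on loops of infinite energy. The function $\e$ is convex and lower semicontinuous for $D$, and $\e(\phi_t\gamma)\le\e(\gamma)$. For every $\theta$,
\begin{equation}\label{loop}
0\le d^2(\gamma(\theta),I\gamma(\theta))-\Delta^2\le2\pi\,\e(\gamma).
\end{equation}
The second inequality is an equality at $\theta=0$ if $\gamma|_{[0,2\pi]}$ is a geodesic, so $\inf\e=0$.

Define $\omega$ and $\Omega$ as in Theorem~\ref{growth}, with $\Omega=0$ on $[0,1]$. Replacing $P$ by $\phi_hP$ shows that $\omega$ is non-increasing. Taking $P=\phi_tP'$, with $d(P',IP')$ close to $\Delta$, shows that $\omega(t)\to0$. Thus $\Omega(T)=o(T)$.

\begin{theorem}[The Dirichlet problem with a weight]\label{disk}
For every Lipschitz loop $\gamma$ there is a unique section $v$ over $Z$ which has finite energy on each $Z_{0,T}$, is harmonic in the interior, and has trace $v(0)=\gamma$ and weight $\xi$. It has the following properties.
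\begin{itemize}
\item[(i)] For some $C>0$ and all $T>0$,
\[
C^{-1}\Omega(T)-C\le E^v[Z_{0,T}]-T\big(\tfrac{\Delta^2}{2\pi}+2\pi|\xi|^2\big)\le C\Omega(T)+C .
\]
\item[(ii)] For each $\epsilon>0$ there is $C_\epsilon$ such that, for all $S>0$ and all finite energy sections $w$ over $Z_{0,S}$ with $w(S)=v(S)$,
\[
E^w[Z_{0,S}]-E^v[Z_{0,S}]\geq2B(w(0))-\epsilon D(w(0),\gamma)-C_\epsilon .
\]
\end{itemize}
Conversely, a harmonic section $u$ over $Z$ with $E^u[Z_{0,T}]=O(T)$ has a weight.
\end{theorem}

\begin{proof}
The assertions are Lemmas~\ref{construct}, \ref{(i)}, \ref{(ii)} and \ref{ray}.
\end{proof}

For a finite energy section $w$, let $\kk^w(t)=\int_0^{2\pi}k_{w(\cdot,\theta)}(t)\,d\theta$, and define the \emph{action}
\[
\A^w(a,a')=\int_a^{a'}\big(\kk^w(t)+\e(w(t))\big)\,dt\ \geq0 .
\]
It does not increase when $w$ is replaced by $\phi_Lw$. Integrating $(b\circ w)_t$ gives
\begin{equation}\label{action}
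\A^w(0,T)=E^w[Z_{0,T}]+2B(w(T))-2B(w(0))+T\big(2\pi|\xi|^2-\tfrac{\Delta^2}{2\pi}\big).
\end{equation}
Lemma~\ref{frame}(a) and the inequalities of Minkowski and Cauchy--Schwarz give
\begin{equation}\label{drift}
D(w(t),\phi_tw(0))\le\int_0^t\sqrt{\kk^w}\le\sqrt{t\,\A^w(0,t)} .
\end{equation}
Given loops $\alpha,\beta$ of finite energy, the \emph{bridge} of length $L$ from $\alpha$ to $\phi_L\beta$ is
\[
t\mapsto\phi_t\big((1-\tfrac tL)\alpha+\tfrac tL\beta\big),\qquad0\le t\le L .
\]
Along it $\e\le\max\{\e(\alpha),\e(\beta)\}$. By Lemma~\ref{frame}(c), its action is at most
\begin{equation}\label{bridge}
\frac{D^2(\alpha,\beta)}L+\frac L2\big(\e(\alpha)+\e(\beta)\big).
\end{equation}
Let $V_T(\alpha)$ be the infimum of $\A^w(0,T)$ over the sections with $w(0)=\alpha$; no condition is imposed at $t=T$. The next estimate is the basis of the paper.

\begin{lemma}\label{key}
For every loop $\alpha$ of finite energy and every finite energy section $w$ over $Z_{0,T}$,
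\[
V_T(\alpha)\le\A^w(0,T)+5\sqrt{\e(\alpha)}\,D(\alpha,w(0)).
\]
\end{lemma}

\begin{proof}
Fix $\epsilon>\sqrt{\e(\alpha)}$. The section $t\mapsto\phi_t\alpha$ has action at most $\epsilon^2$ per unit time. So we are done if $\e(w(t))>8\epsilon^2$ for all $t$. Otherwise, by lower semicontinuity, there is a first time $\tau$ with $\e(w(\tau))\le8\epsilon^2$. Let $q=\A^w(0,\tau)$. Since $\e(w(t))>8\epsilon^2$ on $[0,\tau)$,
\[
q\geq8\epsilon^2\tau\qquad\text{and}\qquad q\geq2\sqrt8\,\epsilon\int_0^\tau\sqrt{\kk^w}.
\]
By (\ref{drift}), the distance $D_1=D(\phi_\tau\alpha,w(\tau))$ is at most $D(\alpha,w(0))+q/(2\sqrt8\,\epsilon)$.

We build a competitor from three pieces. First follow $\phi_t\alpha$ up to time $\tau$. Next take the bridge of length $L=\sqrt2D_1/(3\epsilon)$ from $\phi_\tau\alpha$ to $\phi_Lw(\tau)$, omitting it if $D_1=0$. By (\ref{bridge}) it costs at most $\sqrt{18}\,\epsilon D_1$. Finally follow $\phi_Lw(t-L)$ for $\tau+L\le t\le T+L$. Restricting the result to $[0,T]$ does not increase its action. Hence
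\[
V_T(\alpha)\le\epsilon^2\tau+\sqrt{18}\,\epsilon D_1+\A^w(\tau,T)\le\tfrac18q+\tfrac34q+\A^w(\tau,T)+5\epsilon D(\alpha,w(0)).
\]
Let $\epsilon\to\sqrt{\e(\alpha)}$.
\end{proof}

\begin{lemma}[The prototype section]\label{proto}
There is a section $w$ over $Z$ with $w(0)=\gamma$ such that $\A^w(0,t)+t\,\e(w(t))\le C(1+\Omega(t))$ for all $t\geq0$.
\end{lemma}

\begin{proof}
Let $t_k=2^k$ for $k\geq0$. By (F5) the infimum defining $\omega(t_k)$ is attained, say at $P_k$. Let $\gamma_k$ be the loop which on $[0,2\pi]$ is the geodesic from $P_k$ to $IP_k$. Then $\e(\gamma_k)\le\omega(t_k)$, $d(P_k,c(t_k))\le t_k\sqrt{\omega(t_k)}$ and $d^2(P_k,IP_k)\le\Delta^2+\omega(1)$. Comparing both loops with the point $c(t_{k+1})$ gives
\[
D(\phi_{t_k}\gamma_k,\gamma_{k+1})\le C\big(1+t_k\sqrt{\omega(t_k)}\big).
\]
On $[0,2]$, let $w$ be the geodesic interpolation from $\gamma$ to $\phi_1\gamma_0$. On $[t_{k+1},t_{k+2}]$, let $w$ be the bridge from $\phi_{t_k}\gamma_k$ to $\phi_{t_{k+1}}\gamma_{k+1}$. On this interval $t\,\e(w(t))\le4t_k\omega(t_k)$, and by (\ref{bridge}) the action is at most $C(2^{-k}+t_k\omega(t_k))$. Since $\omega$ is non-increasing, $\sum_{i\le k}t_i\omega(t_i)\le\omega(1)+2\Omega(t_k)$.
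\end{proof}

\begin{lemma}[Existence and uniqueness]\label{construct}
The infimum $V_T(\gamma)$ is attained by a section $v_T$. As $T\to\infty$, $v_T$ converges locally uniformly in the interior to a section $v$, which is the unique solution of the problem in Theorem~\ref{disk}. Moreover,
\begin{equation}\label{upper}
\A^v(0,t)\le\liminf_{T\to\infty}\A^{v_T}(0,t)\le C(1+\Omega(t)).
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{action}), the action of a section with trace $\gamma$ is its energy plus a convex Lipschitz function of its trace at $t=T$. By (F2) and the Poincar\'e and trace inequalities, a minimizing sequence and its traces are Cauchy in $L^2$. By (F1) its limit $v_T$ is a minimizer. It is harmonic in the interior, again by (\ref{action}).

Let $w$ be the prototype section and $0<t\le T$. Apply Lemma~\ref{key} to the loop $w(t)$ and the restriction of $v_T$ to $Z_{t,T}$:
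\begin{align*}
\A^{v_T}(0,T)&\le\A^w(0,t)+V_{T-t}(w(t))\\
&\le\A^w(0,t)+\A^{v_T}(t,T)+5\sqrt{\e(w(t))}\,D(w(t),v_T(t)).
\end{align*}
Put $x^2=\A^{v_T}(0,t)$ and $y^2=\A^w(0,t)$, with $x,y\geq0$. By (\ref{drift}), $D(w(t),v_T(t))\le\sqrt t\,(x+y)$. Hence $x^2-y^2\le5\sqrt{t\,\e(w(t))}\,(x+y)$, that is, $x\le y+5\sqrt{t\,\e(w(t))}$. By Lemma~\ref{proto} and (\ref{drift}),
\begin{equation}\label{uniform}
\A^{v_T}(0,t)\le C(1+\Omega(t)),\qquad D^2(v_T(t),\phi_t\gamma)\le Ct(1+\Omega(t)),
\end{equation}
with $C$ independent of $T\geq t$.

For $T'\geq T$, the function $t\mapsto\int d(v_T,v_{T'})\,d\theta$ is continuous and convex on $[0,T]$, by (F4) and Lemma~\ref{sub}. It vanishes at $0$. By (\ref{uniform}) its value at $T$ is $o(T)$, uniformly in $T'$. So it is at most $t\cdot o(1)$, and $v_T$ converges to a harmonic section $v$ by (F4). The inequalities (\ref{upper}) follow from (\ref{action}), (\ref{uniform}) and lower semicontinuity.

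The second inequality of (\ref{uniform}) also passes to $v$. For $t\to0$ it shows that $v(0)=\gamma$. The map $(t,\theta)\mapsto c(t)$ is harmonic, so $d(v(t,\theta),c(t))$ is subharmonic on the half-plane. By the same inequality, its mean over the unit disk centered at $(t,\theta)$ is $o(t)$, uniformly for $0\le\theta\le2\pi$. Hence $v$ has weight $\xi$.

If $v'$ is another solution, then $\int d(v,v')\,d\theta$ is non-negative, convex, zero at $t=0$, and $o(t)$. So it vanishes.
\end{proof}

\begin{lemma}\label{(i)}
The section $v$ has property (i) of Theorem~\ref{disk}.
\end{lemma}

\begin{proof}
Let $R(T)$ be the middle term in (i), and let $\A(T)=\A^v(0,T)$. By (\ref{action}),
\[
R(T)=\A(T)-2\big[B(v(T))-B(\gamma)+2\pi|\xi|^2T\big].
\]
The function $b\circ v$ is subharmonic, and becomes periodic after subtracting a multiple of $\theta$. So the bracket is convex in $T$. It vanishes at $0$, and it is $o(T)$ because $v$ has weight $\xi$. It is therefore non-positive. Thus $\A(T)\le R(T)$, and $R(T)=o(T)$ by (\ref{upper}).

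Stationarity of the energy under compactly supported reparametrizations of $t$ shows that $\int|v_t|^2d\theta-\e(v(t))$ is almost everywhere equal to a constant $a$. Hence
\[
R(T)=2\int_0^T\e(v(t))\,dt+(a-2\pi|\xi|^2)T .
\]
Both $R(T)$ and the integral are $o(T)$, so $a=2\pi|\xi|^2$. We conclude that $\A\le R\le2\A$, and (\ref{upper}) gives the upper bound.

For the lower bound, test $\omega(t)$ with $P=v(t,\theta)$, where $0\le\theta\le2\pi$. By (\ref{loop}) and Lemma~\ref{frame}(a),
\[
\omega(t)\le2\pi\,\e(v(t))+2\Big(\frac1t\int_0^t\sqrt{k_{v(\cdot,\theta)}}\Big)^2+\frac C{t^2}.
\]
Integrate over $[1,T]\times[0,2\pi]$. Hardy's inequality gives $\Omega(T)\le C\A(T)+C$.
\end{proof}

\begin{lemma}\label{(ii)}
The section $v$ has property (ii) of Theorem~\ref{disk}.
\end{lemma}

\begin{proof}
Choose a loop $\alpha$ with $5\sqrt{\e(\alpha)}\le\epsilon$. For $T>S$, three applications of Lemma~\ref{key} give
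\begin{align*}
\A^{v_T}(0,T)=V_T(\gamma)&\le V_T(\alpha)+5\sqrt{\e(\gamma)}\,D(\gamma,\alpha),\\
V_T(\alpha)&\le\A^w(0,S)+V_{T-S}(v(S))+\epsilon D(\alpha,w(0)),\\
V_{T-S}(v(S))&\le\A^{v_T}(S,T)+5\sqrt{\e(v(S))}\,D(v(S),v_T(S)).
\end{align*}
In the second line the lemma is applied to the extensions of $w$ to $Z_{0,T}$. Add the three lines and let $T\to\infty$. By Lemma~\ref{construct},
\[
\A^v(0,S)\le\A^w(0,S)+\epsilon D(\gamma,w(0))+C_\epsilon ,
\]
where $C_\epsilon$ depends only on $\epsilon$, $\gamma$ and $\alpha$. Now use (\ref{action}).
\end{proof}

The second half of the next proof is the ray approximation argument of Karlsson and Margulis \cite{KM}.

\begin{lemma}\label{ray}
A harmonic section $u$ over $Z$ with $E^u[Z_{0,T}]=O(T)$ has a weight.
\end{lemma}

\begin{proof}
Translates of $u$ are harmonic sections. Applying (F4) to difference quotients shows that $\int|\nabla u|^2d\theta$ agrees almost everywhere with a convex function of $t$. That function is non-negative with bounded averages, so it is non-increasing. By (F3), $u$ is globally Lipschitz on $\{t\geq1\}$.

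Let $x(t)=u(t+1,0)$ and $a(s)=d(x(s),x(0))$. Lemma~\ref{sub} applies to the bounded subharmonic function $d(u(t+s,\theta),u(t,\theta))$ and gives
\[
d(x(t+s),x(t))\le a(s)+C\qquad(s,t\geq0).
\]
So $a+C$ is subadditive, and $a(s)/s$ converges to some $\ell\geq0$. If $\ell=0$, then $u$ has weight $0$.

Suppose $\ell>0$. Since $a(t)-(\ell-\frac1k)t\to\infty$, there is $T_k\geq k$ such that this function attains its maximum over $[0,T_k]$ at $T_k$. Define
\[
h(P)=\limsup_k\,\big(d(P,x(T_k))-a(T_k)\big).
\]
This function is convex and $1$-Lipschitz, $h(x(0))=0$, and
\[
h(x(s))\le\limsup_k\,\big(a(T_k-s)+C-a(T_k)\big)\le C-\ell s .
\]
Let $\sigma_s$ be the unit speed geodesic from $x(0)$ to $x(s)$. By convexity there are numbers $\epsilon_S\to0$ such that $h(\sigma_s(r))\le-(1-\epsilon_S)r$ whenever $s\geq S$ and $r\le a(s)$. For $s,s'\geq S$ the same bound holds at the midpoint of $\sigma_s(r)$ and $\sigma_{s'}(r)$. That midpoint is therefore at distance at least $(1-\epsilon_S)r$ from $x(0)$. The CAT(0) inequality gives
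\[
d^2(\sigma_s(r),\sigma_{s'}(r))\le8\epsilon_Sr^2 .
\]
Hence $\sigma_s$ converges to a ray $\sigma$. Taking $S=s$, $r=a(s)$ and $s'\to\infty$ yields $d(x(s),\sigma(\ell s))=o(s)$.

Finally, $d(x(s),Ix(s))$ is bounded. So the convex function $d(\sigma(s),I\sigma(s))$ is $o(s)$, hence bounded. The class of $s\mapsto\sigma(\ell s)$ is thus fixed by $I$, and it is a weight of $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{growth}]
Apply Theorem~\ref{disk} to the restriction of $u$ to each punctured disk.
\end{proof}

\begin{lemma}\label{integral}
If $\xi=0$ and $\varphi$ is as in (\ref{criterion}), then $2\int_0^\infty\sqrt\varphi\le\int_0^\infty\omega\le4\int_0^\infty\sqrt\varphi$.
\end{lemma}

\begin{proof}
Here $\omega(t)=\inf_s\{s^2/t^2+\varphi(s)\}$, and $\varphi$ is non-increasing. Let $L(y)$ be the length of the interval $\{\varphi>y^2\}$, so that $\int\sqrt\varphi=\int L$. If $ty<L(y)$, then $\omega(t)\geq y^2$. If $ty>L(y)$, then $\omega(t)\le2y^2$. Thus
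\[
|\{\omega>2y^2\}|\le L(y)/y\le|\{\omega\geq y^2\}| .
\]
Multiply by $y$ and integrate in $y$.
\end{proof}

\section{Existence of harmonic maps with given weights}\label{sec:existence}

\subsection{Semistability is necessary}
Part (i) of Theorem~\ref{stability} is contained in the following lemma.

\begin{lemma}\label{flux}
Let $u\in\HH(\rho,\xi)$ and let $\eta\in\partial X$ be fixed by $\rho$. Then $\mu(\eta)\le0$, with equality if and only if $b_\eta\circ u$ is harmonic.
\end{lemma}

\begin{proof}
Deck transformations change the subharmonic function $b_\eta\circ u$ by constants. So its differential descends to $\RR$, and its Laplacian descends to a measure $\nu\geq0$. Let $\chi_T$ be $1$ on $\RR_{e^{-T}}$, equal to $2-t/T$ for $T\le t\le2T$, and $0$ elsewhere. Then
\[
\int\chi_T\,d\nu=\frac1T\sum_j\int_0^{2\pi}\big[b_\eta(u(2T,\theta))-b_\eta(u(T,\theta))\big]\,d\theta ,
\]
where the $j$-th term is evaluated at $p^j$. Letting $T\to\infty$ and using (\ref{slope}), we get $\nu(\RR)=-2\pi\mu(\eta)$.
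\end{proof}

\subsection{Stability is sufficient}
In this subsection we assume the hypothesis of Theorem~\ref{stability}(ii). Start with a locally Lipschitz section \cite[Proposition 2.6.1]{KS1}. On each punctured disk, replace it by the solution from Theorem~\ref{disk} with weight $\xi_j$ and the same boundary loop. Call the result $v$.

Let $\LL$ be the set of sections of locally finite energy that agree with $v$ outside a compact set. For $w\in\LL$ put
\[
\F(w)=E^w[\RR_r]-E^v[\RR_r]\quad(r\text{ small}),\qquad m=\inf_\LL\F\in[-\infty,0].
\]
Write $K=\RR_1$. Choose a compact connected Lipschitz domain $U\subset\Pi^{-1}(K)$ which contains the $n$ boundary arcs $\{0\}\times[0,2\pi]$, a disk $U_0$, and the disks $g_iU_0$. Using a metric lifted from $\RR$, set
\[
M(w,P)^2=\int_Ud^2(w,P).
\]
By the Poincar\'e inequality there is $a>0$ such that every $w\in\LL$ admits a point $P$ with $aM(w,P)^2\le\frac12E^w[K]$. The functional
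\[
\G(w,P)=\F(w)-\tfrac12E^w[K]+aM(w,P)^2
\]
is jointly convex in $(w,P)$, and for such a point $\G(w,P)\le\F(w)$.

\begin{lemma}\label{coercive}
We have $\delta(P)\le CM(w,P)$. Moreover, for each $\epsilon>0$ there is $C_\epsilon$ such that for all $w\in\LL$ and $P\in X$,
\[
\G(w,P)\geq\tfrac14E^w[K]+\tfrac a2M(w,P)^2+4\pi\sum_jb_j(P)-\epsilon\,d(P,P_0)-C_\epsilon .
\]
\end{lemma}

\begin{proof}
By equivariance, $d(\rho(g_i)P,P)\le d(P,w(x))+d(w(g_ix),P)$. Averaging over $x\in U_0$ gives the first claim.

Apply the trace inequality to the function $d(w,P)$ on $U$. It bounds the $L^2$ norm of $d(w,P)$ on each of the $n$ arcs by $CW$, where $W=M(w,P)+E^w[K]^{1/2}$. So, in the notation of \S\ref{sec:disk} at the puncture $p^j$,
\[
B(w(0))\geq2\pi b_j(P)-CW,\qquad D(w(0),v(0))\le C\big(W+d(P,P_0)+1\big).
\]
We may assume $\epsilon\le1$. Theorem~\ref{disk}(ii), applied with a suitable smaller $\epsilon$, now gives
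\[
\F(w)\geq E^w[K]+4\pi\sum_jb_j(P)-CW-\epsilon\,d(P,P_0)-C_\epsilon .
\]
The term $CW$ is absorbed by $\frac14E^w[K]+\frac a2M(w,P)^2$, up to a constant.
\end{proof}

\begin{lemma}\label{bounded}
The infimum $m$ is finite, and some minimizing sequence converges in $L^2(U,X)$.
\end{lemma}

\begin{proof}
Choose a sequence $m_k\in(m,1]$ decreasing to $m$. Let $C_k$ be the closure of
\[
\{P\in X:\ \F(w)\le m_k\text{ and }\G(w,P)\le1\text{ for some }w\in\LL\}.
\]
These sets are non-empty, convex and nested. By Lemma~\ref{coercive} there is $a'>0$ such that, for every $\epsilon>0$,
\begin{equation}\label{onC}
a'\delta^2+4\pi\sum_jb_j\le\epsilon\,d(\cdot,P_0)+C_\epsilon\quad\text{on }C_1 .
\end{equation}

We claim that $\bigcap C_k\neq\emptyset$. In the properly stable case, $\sum b_j+\Lambda\delta$ grows at least linearly, while $a'\delta^2\geq4\pi\Lambda\delta-C$. So (\ref{onC}) with small $\epsilon$ shows that $C_1$ is bounded, and (F5) applies.

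Now let $(\rho,\xi)$ be stable and $X$ of finite type. If the intersection is empty, then by (F5) $C_1$ contains a unit speed ray $\sigma$, with endpoint $\eta$. By (\ref{onC}), the convex function $\delta(\sigma(s))$ is $O(\sqrt s)$, hence bounded. So $\rho$ fixes $\eta$. Divide (\ref{onC}) by $s$ along $\sigma$ and use (\ref{slope}). This gives $-4\pi\mu(\eta)\le\epsilon$ for all $\epsilon>0$, contrary to stability. The claim follows.

Take $P\in\bigcap C_k$. There are $w_k\in\LL$ and points $P_k$ within distance $1$ of $P$ such that $\F(w_k)\le m_k$ and $\G(w_k,P_k)\le1$. By Lemma~\ref{coercive}, $E^{w_k}[K]$, $M(w_k,P_k)$ and $\G(w_k,P_k)$ are bounded. Therefore $\F(w_k)$ is bounded and $m>-\infty$. For large $R$, the sets
\[
\{w|_U:\ w\in\LL,\ \F(w)\le m_k,\ M(w,P)\le R\}\subset L^2(U,X)
\]
are non-empty, bounded, convex and nested. By (F5) their closures have a common point.
\end{proof}

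\begin{proof}[Proof of Theorem~\ref{stability}(ii)]
By (F2), any $w,w'\in\LL$ satisfy
\begin{equation}\label{strong}
\int_\RR|\nabla d(w,w')|^2\le2\F(w)+2\F(w')-4m .
\end{equation}
Let $w_k$ be the minimizing sequence of Lemma~\ref{bounded}. By (\ref{strong}) and the Poincar\'e inequality, it converges in $L^2_{\rm loc}(\RR)$ to a section $u$.

Fix $r$, and let $w_k'$ be obtained from $w_k$ by solving the Dirichlet problem on $\RR_r$. This is again a minimizing sequence in $\LL$, and $d(w_k,w_k')$ vanishes outside $\RR_r$. By (\ref{strong}), $w_k'\to u$ in $L^2(\RR_r)$. Since $r$ is arbitrary, (F4) shows that $u$ is harmonic.

Taking $w=w_k$ and $w'=v$ in (\ref{strong}) gives $\int_\RR|\nabla d(u,v)|^2\le-2m$. So the circle averages of $d(u,v)$ are $O(\sqrt t)$ at each puncture. As $d(u,v)$ is subharmonic there, it is $O(\sqrt t)$ pointwise. Hence $u$ has the same weights as $v$.
\end{proof}

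\subsection{Euclidean buildings}
Let $X$ be a Euclidean building; it has finite type. We need the following facts from \cite[Chapter 4]{KL}.
\begin{itemize}
\item Every ray lies in an apartment. Any two points of $\partial X$ lie in the boundary of one apartment.
\item The angle $\angle_P(\eta,\hat\eta)$ belongs to a finite set which depends only on the types of $\eta,\hat\eta\in\partial X$.
\item The union $Y_\ell$ of the lines parallel to a line $\ell$ splits as $X'\times\R$, where $X'$ is a Euclidean building of dimension $\dim X-1$.
\end{itemize}
Fix $\eta\in\partial X$. In this subsection $\phi_s=\phi^\eta_s$, and all lines $\ell$ have forward endpoint $\eta$. On $Y_\ell$, the map $\phi_s$ is the translation by $s$. Write $P\sim P'$ if $\phi_sP=\phi_sP'$ for large $s$. The next lemma is a quantitative form of the familiar fact that rays enter parallel sets.

\begin{lemma}\label{merge}
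There is $\kappa>0$ such that $\phi_sP\in Y_\ell$ for all $\ell$, all $P$, and all $s\geq\kappa\,d(P,Y_\ell)$. If $P\sim P'$, then $\phi_sP=\phi_sP'$ for $s\geq\kappa\,d(P,P')$.
\end{lemma}

\begin{proof}
Let $\hat\eta$ be the other endpoint of $\ell$. Its type is determined by that of $\eta$. Normalize $f=b_\eta+b_{\hat\eta}$ to vanish on $\ell$. Then $0\le f\le2d(\cdot,Y_\ell)$. At a point outside $Y_\ell$ the angle between $\eta$ and $\hat\eta$ is less than $\pi$, hence at most $\pi-\vartheta$ for some $\vartheta\in(0,\pi)$ depending only on $\eta$. By the first variation formula, $f(\phi_sP)$ decreases at rate at least $1-\cos\vartheta$ until $\phi_sP$ enters $Y_\ell$. So we can take $\kappa=2/(1-\cos\vartheta)$. For the second claim choose $\ell$ through $P'$, and note that $\phi_s$ is injective on $Y_\ell$.
\end{proof}

Fix one parallel set $Y=Y_\ell=X'\times\R$. By Lemma~\ref{merge}, each $P\in X$ is equivalent to exactly one point $\Psi(P)\in Y$. The retraction $\Psi$ is $1$-Lipschitz and commutes with $\phi_s$. It maps every other parallel set $Y_{\ell'}$ isometrically onto $Y$.

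If an isometry $g$ fixes $\eta$, then $g'=\Psi g|_Y$ satisfies $\Psi g=g'\Psi$. So $g\mapsto g'$ is a homomorphism, and $g'$ is an isometry of $Y$. It commutes with $\phi_s$, so it is the product of an isometry of $X'$ and a translation of $\R$.

The following result is due to Parreau \cite{Pa}; we include a short proof.

\begin{lemma}\label{semisimple}
Every isometry $g$ of a Euclidean building is semisimple.
\end{lemma}

\begin{proof}
We use induction on the dimension. Suppose that $g$ is not semisimple. By (F5), a sublevel set of its displacement function contains a ray, so $g$ fixes some $\eta\in\partial X$. By induction, $g'$ attains its translation length at some $P\in Y$. This length is at most that of $g$, because $\Psi$ is $1$-Lipschitz. Since $gP\sim g'P$, we have $g\phi_sP=\phi_sg'P$ for large $s$. So $g$ moves $\phi_sP$ by $d(g'P,P)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stability}(iii)]
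Let $(\rho,\xi)$ be semistable. We use induction on $\dim X$. By part (ii), we may assume that $\rho$ fixes some $\eta\in\partial X$ with $\mu(\eta)=0$. Let $\rho'(g)=\rho(g)'$ be the induced action on $Y=X'\times\R$.

For each $j$, choose a parallel set $Y_j=Y_{\ell_j}$ containing a ray $\hat c_j$ of class $\xi_j$. Let $\iota_j:Y\to Y_j$ be the inverse of $\Psi|_{Y_j}$. The class $\xi_j'=(\zeta_j,a_j)\in\CC X'\times\R$ of the ray $\Psi\hat c_j$ is fixed by $\rho'(\lambda^j)$. Also $a_j=\langle\xi_j,\eta\rangle$, so $\sum a_j=0$.

\smallskip
{\it Step 1. The action on $X'$ with the weights $\zeta_j$ is semistable.} Let $\eta'\in\partial X'$ be fixed, and let $\sigma$ be a unit speed ray in $X'\times\{0\}$ towards $\eta'$. We have $\rho(g_i)\sigma(s)\sim\rho'(g_i)\sigma(s)$ and $\iota_j\sigma(s)\sim\sigma(s)$. In each of these pairs the distance is at most $C(1+s)$. Let $L=\kappa C$, and consider the ray
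\[
\tau(s)=\phi_{L(1+s)}\sigma(s)
\]
in $Y$, whose class is $[\tau]=(\eta',L)$. By Lemma~\ref{merge}, $\rho(g_i)\tau=\rho'(g_i)\tau$ and $\iota_j\tau=\tau$. The first identity shows that $\rho$ fixes $[\tau]$. The second shows that $\langle\xi_j,[\tau]\rangle=\langle\xi_j',[\tau]\rangle=\langle\zeta_j,\eta'\rangle+La_j$. Semistability of $(\rho,\xi)$ now gives $\sum_j\langle\zeta_j,\eta'\rangle\le0$.

\smallskip
{\it Step 2. A harmonic map to $Y$.} By Step 1, the induction hypothesis and (F6), there is a $\rho'$-equivariant harmonic map $u':\tilde\RR\to Y$ with weights $\xi_j'$. By Lemma~\ref{semisimple}, there is a loop $\gamma$ for $\rho'(\lambda^j)$ with $\e(\gamma)=0$. The section $t\mapsto\phi^{\xi_j'}_t\gamma$ has zero action, so it is harmonic by (\ref{action}). By Lemma~\ref{sub}, it stays at bounded distance from $u'$. Therefore
\begin{equation}\label{track}
\sup\,\{d(\iota_ju'(t,\theta),\hat c_j(t)):\ t\geq0,\ 0\le\theta\le2\pi\}<\infty .
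\end{equation}

{\it Step 3. Lifting to $X$.} Let $F_0\subset\Pi^{-1}(K)$ be a compact set projecting onto $K$, and let $\iota_0$ be the inclusion of $Y$. For $j\geq1$, let $F_j\subset\tilde\RR$ be the strip $[0,\infty)\times[0,2\pi]$ at $p^j$. The sets $gF_j$ form a locally finite closed cover of $\tilde\RR$. For a large constant $S$, define
\[
u(gx)=\phi_S\,\rho(g)\,\iota_ju'(x),\qquad x\in F_j,\ g\in\pi_1(\RR).
\]
To see that this is consistent, suppose that $gx=x'$ with $x\in F_i$ and $x'\in F_j$. The points $\rho(g)\iota_iu'(x)$ and $\iota_ju'(x')$ are both equivalent to $u'(x')$. Their distance is bounded independently of all choices. Over $K$ this holds by compactness. Elsewhere $i=j$, the element $g$ is $1$ or $(\lambda^j)^{\pm1}$, and $x,x'$ have the same coordinate $t$. The bound then follows from (\ref{track}), since $I^j$ fixes $\xi_j$. So by Lemma~\ref{merge}, $u$ is well defined for large $S$. It is $\rho$-equivariant, and it has weights $\xi$ by (\ref{track}).

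On each set $gF_j$, the map $u$ is $u'$ followed by an isometric embedding of $Y$. So $u$ is locally Lipschitz and $|\nabla u|=|\nabla u'|$. Moreover, $\Psi u=\phi_Su'$ is harmonic. Any competitor $w$ for $u$ on a disk satisfies $E^w\geq E^{\Psi w}\geq E^{\Psi u}=E^u$. Hence $u\in\HH(\rho,\xi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{existence}]
In the cases (A1), (A2), (A3), the pair $(\rho,0)$ is respectively stable, properly stable and semistable. So $\HH(\rho,0)\neq\emptyset$ by parts (ii) and (iii) of Theorem~\ref{stability}. By Theorem~\ref{growth}, a harmonic map satisfies (\ref{main}) exactly when it lies in $\HH(\rho,0)$, and the error is bounded exactly when every $\Omega_j$ is. By Lemma~\ref{integral} this is condition (\ref{criterion}). In case (A3), Lemma~\ref{semisimple} shows that $\varphi_j(s)=0$ for large $s$.
\end{proof}

\section{Uniqueness of harmonic maps with given weights}\label{sec:uniqueness}

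Write $\HH=\HH(\rho,\xi)$. Our first lemma is part (i) of Theorem~\ref{uniqueness}.

\begin{lemma}\label{parallel}
If $u_0,u_1\in\HH$, then $d(u_0,u_1)$ is a constant $a$. The maps $u_s=(1-s)u_0+su_1$ lie in $\HH$, and $\pi_{u_s}=\pi_{u_0}$ almost everywhere.
\end{lemma}

\begin{proof}
The distance is constant by (F4) and Lemma~\ref{sub}. Let $u'$ solve the Dirichlet problem on a disk with the boundary values of $u_s$. By the maximum principle, $d(u',u_0)\le sa$ and $d(u',u_1)\le(1-s)a$. So $u'=u_s$, and $u_s\in\HH$.

It now suffices to show that $\pi_{u_0}=\pi_{u_1}$. Reshetnyak's quadrilateral inequality \cite[\S2.1]{KS1} gives
\[
d^2(u_0(x),u_1(y))+d^2(u_1(x),u_0(y))\le2a^2+2\,d(u_0(x),u_0(y))\,d(u_1(x),u_1(y)).
\]
Work in a chart. Let $x$ be a Lebesgue point of $|\nabla u_0|^2$ and $|\nabla u_1|^2$ at which both maps have the expansion in (F1). Put $y=x+rV$ and average over unit vectors $V$. Since $\triangle d^2(u_i,P)\geq2|\nabla u_i|^2$, the average of the left side is at least
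\[
2a^2+\tfrac{r^2}2\big(|\nabla u_0|^2+|\nabla u_1|^2\big)(x)+o(r^2).
\]
The average of $\pi_{u_i}(V,V)$ is $\frac12|\nabla u_i|^2$. Comparing the terms of order $r^2$, we find that $\big(\pi_{u_0}(V,V)^{1/2}-\pi_{u_1}(V,V)^{1/2}\big)^2$ has average at most $0$. So the two tensors agree at $x$.
\end{proof}

\begin{lemma}\label{push}
If $u\in\HH$ and $\rho$ fixes $\eta\in\partial X$ with $\mu(\eta)=0$, then $\phi^\eta_su\in\HH$ for all $s\geq0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{flux}, $b_\eta\circ u$ is harmonic. Let $u'$ solve the Dirichlet problem on a disk with the boundary values of $\phi^\eta_su$. By the maximum principle, $d(u,u')\le s$ and $b_\eta\circ u'\le b_\eta\circ u-s$. Then (\ref{evi}) gives $d^2(\phi^\eta_su,u')\le s^2-2s^2+s^2=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{uniqueness}(ii)]
If $\HH$ is non-empty and bounded, then $(\rho,\xi)$ is stable by Lemmas~\ref{flux} and \ref{push}.

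Conversely, let $(\rho,\xi)$ be stable, so that $\HH\neq\emptyset$. By Lemma~\ref{parallel} and (F4), evaluation at a point of $\tilde\RR$ maps $\HH$ isometrically onto a closed convex subset of $X$. If $\HH$ is not compact, it therefore contains a unit speed ray $u_s$. The maps $u_s$ have the same pull-back tensor, so $d(u_s(x),u_s(y))$ is bounded in $s$ for all $x,y$. Hence the rays $s\mapsto u_s(x)$ have a common endpoint $\eta$, which is fixed by $\rho$.

As $s\to\infty$, the subharmonic functions $d(u_s,P_0)-s$ decrease to $-b_\eta\circ u_0$. So $b_\eta\circ u_0$ is both superharmonic and subharmonic. Lemma~\ref{flux} gives $\mu(\eta)=0$, a contradiction.
\end{proof}

For manifolds we use the Jacobi field argument of Hartman \cite{Ha}.

\begin{lemma}\label{lines}
Let $X$ be a Hadamard manifold which is real-analytic or has negative sectional curvature, and let $u_0\neq u_1$ belong to $\HH$. Then $u_0$ maps into the parallel set of a line whose endpoints are both fixed by $\rho$. Each endpoint $\eta$ satisfies $\mu(\eta)=0$.
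\end{lemma}

\begin{proof}
The maps $u_0,u_1$ are smooth. Extend the geodesics $s\mapsto u_s(x)$ to all $s\in\R$. For a tangent vector $V$, the Jacobi field $J(s)=du_s(V)$ has constant length on $[0,1]$, by Lemma~\ref{parallel}. In the analytic case its length is then constant on $\R$. In negative curvature, $(|J|^2)''=0$ forces $J$ to be a constant multiple of the velocity of the geodesic, with the same conclusion.

So the lines $s\mapsto u_s(x)$ are mutually parallel, and by equivariance their two endpoints are fixed. Their parallel set is a product $X_1\times\R$ on which $b_\eta$ is an affine function of the second factor. Hence $b_\eta\circ u_0$ is harmonic, and Lemma~\ref{flux} applies.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{uniqueness}(iii) and \ref{stability}(iv)]
The first statement follows from Theorem~\ref{stability}(ii) and Lemma~\ref{lines}.

Now let $X$ be analytic. If $(\rho,\xi)$ is polystable, then Theorem~\ref{stability}(ii) and (F6) give the two components of an element of $\HH$. Conversely, let $u\in\HH$; we use induction on $\dim X$. If $(\rho,\xi)$ is stable, it is polystable. If not, then by Lemmas~\ref{flux}, \ref{push} and \ref{lines}, $u$ maps into an invariant parallel set $X_1\times\R$, and $\rho$ acts on $\R$ by translations. The weights of $u$ lie in $\CC X_1\times\R$, and their $\R$-components add up to zero. By analyticity, $X_1$ is a complete totally geodesic submanifold \cite[\S2]{BGS}. Apply the induction hypothesis to the $X_1$-component of $u$.
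\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}[Unbounded error terms]\label{ex:slow}
Let $\alpha>0$. Start with the complete hyperbolic metric on the thrice punctured sphere $\RR$. Change it far out in each cusp to $ds^2+f(s)^2d\theta^2$, where $f''>0$ and $f(s)$ is a multiple of $s^{-\alpha}$ for large $s$. Let $X$ be the universal cover and $\rho$ the deck action. The curvature is negative, so a hyperbolic element fixes only the two ends of its axis. The deck group contains hyperbolic elements whose axes share no end, so (A1) holds.

Here $\Delta_j=0$ and $\varphi_j(s)\asymp s^{-2\alpha}$, so (B) fails. For weight zero, $\omega_j(t)\asymp t^{-2\alpha/(1+\alpha)}$. By Theorem~\ref{growth}, the map of Theorem~\ref{existence} has finite energy if $\alpha>1$. Its energy on $\RR_r$ has order $\log\log\frac1r$ if $\alpha=1$, and order $(\log\frac1r)^{(1-\alpha)/(1+\alpha)}$ if $\alpha<1$.
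\end{example}

\begin{example}[Finite type is needed in (A1)]\label{ex:hilbert}
Let $X=\ell^2(\C)$, and let $J$ be the isometry
\[
(Jx)_k=1+e^{i2^{-k}}(x_k-1),\qquad k\geq1 .
\]
Let $\bar\RR$ have positive genus, and let $\rho$ factor through a surjection $\pi_1(\bar\RR)\to\Z=\langle J\rangle$. Every $I^j$ is trivial, so (B) holds. The linear part of $J$ fixes no non-zero vector, so (A) holds.

Suppose that a harmonic map $u$ satisfies (\ref{main}). By Theorem~\ref{growth} its weights are zero. So each $|u_k-1|$ is a subharmonic function on $\RR$ which is $o(t)$, and it is constant by Lemma~\ref{sub}. A harmonic function of constant modulus is constant, and equivariance then forces $u_k=1$ for all $k$. This is impossible in $\ell^2$.
\end{example}

\begin{example}[Non-uniqueness in a tree]\label{ex:tree}
Take two copies $\Sp_+$ and $\Sp_-$ of $\R/2\pi\Z$ and glue them along the arc $[\frac\pi2,\frac{3\pi}2]$. The result is a graph $G$ with two vertices joined by three edges of length $\pi$. Its universal cover $X$ is the trivalent tree. On $\RR=\C\setminus\{\pm1\}$ define, for $|s|<\frac\pi2$,
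\[
u_s(z)=\arg(z^2-1)+s\ \in\ \Sp_\pm\qquad\text{if }\pm\operatorname{Re}z\geq0 .
\]
On the imaginary axis $\arg(z^2-1)=\pi$. So a neighborhood of that axis is mapped into the common arc, and $u_s:\RR\to G$ is well defined. Locally, $u_s$ is a harmonic function with values in a geodesic segment. Hence it is a harmonic map.

The maps $u_s$ are homotopic, and they send the loops around $\pm1$ once around $\Sp_\pm$. So they lift to harmonic maps which are equivariant for the same isomorphism $\rho$ from $\pi_1(\RR)$ onto the deck group of $X$. This action is cocompact, fixes no end, and preserves no non-empty closed convex proper subset. At each puncture $\partial_t\arg(z^2-1)$ decays exponentially in $t$, so all weights are zero. Thus the $u_s$ are distinct harmonic maps which satisfy (\ref{main}) with a bounded error.

Their Hopf differential is the square of an abelian differential. This is consistent with \cite[Theorem 3.3]{DDW}, which gives uniqueness on closed surfaces when the Hopf differential has a zero of odd order.
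\end{example}

\end{document}
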